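\documentclass[10pt,fleqn]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=0.8in,a4paper]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Hyp}{\mathbb{H}}
\newcommand{\II}{\mathrm{II}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\Kf}{K_{\mathrm{flat}}}
\newcommand{\hin}{h_{\mathrm{in}}}

\title{The CMB in All Bianchi Universes:\\ Power Spectra and the Rigidity of Statistical Isotropy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent Doubts about the cosmological principle have renewed interest in the CMB of universes that are homogeneous but not isotropic. Scholtens, Seri, Waalkens and van de Weygaert recently simulated the Sachs--Wolfe sky of a Bianchi V model with one scale factor. They asked for an understanding of power spectra in all Bianchi models, where their perturbation equation need not separate. In this article we treat every Bianchi type, with any number of scale factors, and without expanding in curvature or shear. We first show that, for an embedded last scattering surface, the power spectrum is an explicit sky average of flat-space spectra. The error is smaller than the Sachs--Wolfe plateau by a factor $\ell^{-2}$, uniformly in the size of the sound horizon. We then prove an exact rigidity theorem, valid for every expansion history and every sufficiently smooth homogeneous random field. If one observer sees statistically isotropic Sachs--Wolfe fluctuations on one patch of sky, then that observer's space has constant curvature or is $\Hyp^2\times\R$. This rules out types II, IV, VI$_0$, VI$_h$ ($h\neq-1$) and VIII, and with one scale factor it forces a Robertson--Walker metric. Finally, we show by an explicit example that the exceptional case occurs.
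\end{abstract}

\section{Introduction}
The standard cosmological model takes space to be homogeneous and isotropic on large scales. Several observations have put the second assumption under pressure; see \cite{aluri} for a review. Keeping homogeneity alone leads to the Bianchi models, and it is natural to ask what the cosmic microwave background (CMB) would look like in such a universe.

The deterministic temperature patterns of these models have long been studied \cite{barrow}, most recently for the Thurston geometries \cite{gupta}. Less is known about the random fluctuations. Perturbation theory is well developed for type I \cite{ppu}. For type III and Kantowski--Sachs models, the two-point function has been obtained from explicit eigenfunctions or to first order in the curvature \cite{ghr,bps,pmc}, and a variation of the acoustic scale over the sky was noted in \cite{koivisto}. Scholtens et al.\ \cite{s1,s2} derived a wave equation for the Newtonian potential in any Bianchi model. They solved it by separation of variables for a type V model with one scale factor, and simulated the resulting sky. They left open the power spectrum of a general model, naming three obstacles: the Laplacian, the shape of the last scattering surface, and the loss of separability.

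Our first goal is to remove these obstacles. Theorem \ref{thm:spectrum} gives the power spectrum for all types, with an error bound and without using eigenfunctions. Our second goal is to determine when anisotropy leaves no trace in the fluctuations at all. For the \emph{mean} temperature this is the subject of the Ehlers--Geren--Sachs theorem and its extensions \cite{egs,cb}. These need all observers and assumptions on the matter. Indeed, the mean is isotropic in every Bianchi model with one scale factor, and it can be isotropic at one instant despite large shear \cite{lnw}. Ferreira and Magueijo \cite{fm} argued on physical grounds that fluctuations in anisotropic universes should be anisotropic. Theorem \ref{thm:rigid} proves a precise version of this for a single observer, without field equations, and Example \ref{ex} exhibits an exception. We know of no earlier classification of this kind.

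In \S\ref{sec:rays} we describe light rays and the sky of a Bianchi model. In \S\ref{sec:pert} we control the perturbations without separating variables, and in \S\ref{sec:cmb} we derive the power spectrum and revisit the type V example of \cite{s1}. The rigidity theorem is proved in \S\ref{sec:rigid}, which relies only on \S\ref{sec:rays}. We end with a discussion of the scope of the results.

\section{Describing the sky---light rays in the Bianchi models}\label{sec:rays}
Let $G$ be a simply connected three-dimensional Lie group with Lie algebra $\g$. Let $X_i$ be a left-invariant frame with $[X_i,X_j]=C^k{}_{ij}X_k$, and let $\omega^i$ be its dual. A Bianchi model is the metric
\begin{equation}
\dd s^2=-\dd t^2+h_{ij}(t)\,\omega^i\omega^j .
\end{equation}
We say it has \emph{one scale factor} if $h(t)$ is $a(t)^2$ times a fixed metric. Tangent vectors are identified with elements of $\g$ by left translation. The Killing fields are the right-invariant fields $\xi^R$, $\xi\in\g$.

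The observer is at rest at the identity $1\in G$ at time $t_o$, and we write $h_o=h(t_o)$. The sky $S^2$ is the unit sphere of $(\g,h_o)$. Null geodesics, parametrized by $t$, follow the Hamiltonian $-|p|_{h(t)}$. The ray seen in direction $n$ therefore solves
\begin{equation}\label{eq:rays}
x^{-1}\dot x=v:=-\frac{h^{-1}p}{|p|_h},\qquad \dot p_j=C^k{}_{ij}v^ip_k,\qquad x(t_o)=1,\quad p(t_o)=h_o(n,\cdot).
\end{equation}
Let $x(n)$ and $p_*(n)$ be the solution at the time $t_*<t_o$ of last scattering. The map $x:S^2\to G$ is the \emph{last scattering surface}. Its derivative $J_n=x^{-1}\dd x:T_nS^2\to\g$ is the \emph{Jacobi map}, which is found by linearizing \eqref{eq:rays}.

\begin{lemma}\label{lem:rays}
(i) $x$ and $p_*$ are real-analytic in $n$. (ii) $p_*(n)$, evaluated on $\xi^R$ at $x(n)$, equals $h_o(n,\xi)$. (iii) The image of $J_n$ lies in the plane $\ker p_*(n)$, and every plane in $\g$ is $\ker p_*(n)$ for some $n$.
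\end{lemma}
\begin{proof}
Statement (i) holds because \eqref{eq:rays} is analytic in $(x,p)$ for $p\ne0$. Statement (ii) is conservation of Killing momenta. The Hamiltonian is homogeneous of degree one, so its flow preserves the canonical one-form. That form vanishes on the fibre $T_1^*G$, which gives $p_*(J_ne)=0$. Finally, the equation for $p$ is closed and homogeneous of degree one. It thus induces a diffeomorphism of the sphere of directions in $\g^*$.
\end{proof}

As in \cite{s1}, we keep only the Sachs--Wolfe term. The fractional fluctuation about the background temperature in direction $n$ is
\begin{equation}\label{eq:sw}
\Theta(n)=\tfrac13\psi(x(n)),\qquad \E[\psi(g)\psi(g')]=K(g^{-1}g').
\end{equation}
Here $\psi$ is the potential at time $t_*$. It is a centred real random field, and the second relation says that it is statistically homogeneous. Gaussianity is never needed.

For a unit vector $e\in T_nS^2$ we put $n_\theta=n\cos\theta+e\sin\theta$. We write $\langle\cdot\rangle$ for the uniform average over all pairs $(n,e)$. The power spectrum $C_\ell=(2\ell+1)^{-1}\sum_m\E|a_{\ell m}|^2$ is then
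\begin{equation}\label{eq:cl}
C_\ell=2\pi\int_0^\pi\bar C(\theta)P_\ell(\cos\theta)\sin\theta\,\dd\theta,\qquad
\bar C(\theta)=\tfrac19\big\langle K\big(x(n_{-\theta/2})^{-1}x(n_{\theta/2})\big)\big\rangle .
\end{equation}

\section{Perturbing without separating}\label{sec:pert}
Take the fluid flow normal to the slices, and let the driving term of the master equation \cite[Eq.~(3.6)]{s1} vanish. That equation then says that $\ddot\psi-c_s^2\triangle_{h(t)}\psi$ is a linear combination of $\dot\psi$ and $\psi$, with coefficients depending only on time. Rescale the period from an initial time to $t_*$ to $s\in[0,1]$, and absorb the sound speed into the metric. This gives
\begin{equation}\label{eq:wave}
\psi''+b(s)\psi'+\mu(s)\psi=\varepsilon^2\triangle_{H(s)}\psi .
\end{equation}
We allow arbitrary smooth $b$ and $\mu$, and an arbitrary smooth family $H(s)$ of left-invariant metrics. The parameter $\varepsilon$ measures the sound horizon in units of the distance to last scattering; in our universe it is about $10^{-2}$. In general the operators $\triangle_{H(s)}$ do not commute, so \eqref{eq:wave} does not separate.

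At $s=0$ we take $\psi'=0$, and we let the covariance of $\psi$ be the integral kernel of $F(\sqrt{-\triangle_{\hin}})$. Here $\hin$ is a left-invariant metric, in which we take the $X_i$ orthonormal. The spectrum $F\geq0$ is smooth and even, and may depend on $\varepsilon$. We assume that for all $j$ and $M$
\begin{equation}\label{eq:symbol}
|F^{(j)}(k)|\le A_{jM}\,(1+|k|)^{n_s-4-j}(1+\varepsilon|k|)^{-M},\qquad n_s<3 .
\end{equation}
This covers a power law of tilt $n_s$ that is regularized on the largest scales and damped well inside the sound horizon. Throughout \S\S\ref{sec:pert}--\ref{sec:cmb}, constants may depend on $G,x,b,\mu,H,\hin,n_s$ and the $A_{jM}$. They never depend on $\varepsilon$, on $\ell$, or on the scale $\sigma$ introduced below.

We shall compare with the problem in which the structure constants are set to zero. For $k\in\g^*$, let $T(k)$ be the value at $s=1$ of the solution to
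\begin{equation}\label{eq:transfer}
T''+bT'+\big(\mu+\varepsilon^2H^{ij}(s)k_ik_j\big)T=0,\qquad T|_{s=0}=1,\quad T'|_{s=0}=0,
\end{equation}
and put
\begin{equation}
\mathcal P(k)=F(|k|)\,T(k)^2,\qquad \Kf(Y)=\int\frac{\dd^3k}{(2\pi)^3}\,\mathcal P(k)\,e^{ik\cdot Y}.
\end{equation}
Gr\"onwall's inequality for $T'^2+(1+\varepsilon^2H^{ij}k_ik_j)T^2$ shows that $T$ is bounded. Subtracting the equation for $k=0$ then gives
\begin{equation}\label{eq:Tbound}
T(k)=T(0)+O\big(\min(1,\varepsilon^2|k|^2)\big).
\end{equation}

Both $K$ and $\Kf$ are linear in $F$, so we may study one length scale at a time, allowing $F$ to change sign. The key fact is that the structure constants enter $K$ only at second order. We obtain it using the finite propagation method of \cite{cgt}, with $\hat f(u)=\int f(k)e^{-iku}\dd k$.

\begin{lemma}\label{lem:scale}
There are $\sigma_0>0$ and a ball $B\subset\g$ with the following property. Let $f$ be real and even, with $\hat f$ in a bounded subset of $C_c^\infty([-1,1])$. Let $\varepsilon\le\sigma\le\sigma_0$ and $F(k)=\sigma^3f(\sigma k)$. Then $K$ is supported in $\exp(\sigma B)$, and
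\[
K(\exp\sigma Y)=\Kf(\sigma Y)+\sigma^2\mathcal E(Y),
\]
where $\Kf(\sigma\,\cdot)$ and $\mathcal E$ remain in bounded subsets of $C_c^\infty(B)$.
\end{lemma}
\begin{proof}
Use coordinates $g=\exp(\sigma Y)$. In them, the fields $\sigma X_i$ are the left-invariant fields of the bracket $\sigma[\cdot,\cdot]$. Hence, on any fixed ball, $\triangle^\sigma_H:=\sigma^2\triangle_H$ extends to a smooth family of elliptic operators for small $\sigma$ of either sign. It satisfies $\triangle_H^0=H^{ij}\partial_i\partial_j$ and $I\triangle_H^\sigma I=\triangle_H^{-\sigma}$, where $I$ is the reflection $Y\mapsto-Y$. Note that $I$ is also inversion in $G$.

The initial covariance is
\[
K^\sigma_{\rm in}=\frac1{2\pi}\int\hat f(u)\cos\Big(u\sqrt{-\triangle^\sigma_{\hin}}\Big)\delta\;\dd u,
\]
with $\delta$ the Dirac mass at $Y=0$. Let $U^\sigma$ be the solution operator of \eqref{eq:wave}, whose right-hand side now reads $\eta^2\triangle^\sigma_H\psi$. We treat $\eta=\varepsilon/\sigma\in(0,1]$ as an independent parameter. Since $U^\sigma$ commutes with left translations, evolving both arguments of the covariance gives
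\[
K^\sigma(Y):=K(\exp\sigma Y)=(U^\sigma I\,U^\sigma K^\sigma_{\rm in})(Y).
\]
We use the last expression to define $K^\sigma$ for $\sigma\le0$ as well. By finite propagation speed, all these functions are supported in a fixed ball $B$ once $\sigma_0$ is small.

Next we check smoothness. By the energy estimates for the wave equation, each $\sigma$-derivative of $\cos(u\sqrt{-\triangle^\sigma_{\hin}})\delta$ is bounded in some Sobolev space of negative order. Applying a power of $\triangle^\sigma_{\hin}$ to $K^\sigma_{\rm in}$ only differentiates $\hat f$. Elliptic regularity, with induction on the number of $\sigma$-derivatives, thus bounds all derivatives of $K^\sigma_{\rm in}$ in $(\sigma,Y)$. The energy $\int(\psi^2+\psi'^2+\eta^2|\nabla\psi|^2)$ and its higher-order versions obey Gr\"onwall bounds that are uniform in $\eta\le1$. So all derivatives of $K^\sigma$ in $(\sigma,Y)$ are bounded too.

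Conjugating by $I$ gives $K^{-\sigma}=IK^\sigma$. A covariance is symmetric, so $IK^\sigma=K^\sigma$. Hence $K^\sigma$ is even in $\sigma$, and Taylor's theorem gives $K^\sigma=K^0+\sigma^2\mathcal E$. A Fourier transform in $Y$ identifies $K^0(Y)$ with $\Kf(\sigma Y)$.
\end{proof}

\section{The CMB of a general Bianchi universe}\label{sec:cmb}
We now project onto the sky. Write $L=\ell+\frac12$, and define $J_n^Tk\in T_nS^2$ by $(J_n^Tk)\cdot e=k(J_ne)$.

\begin{theorem}\label{thm:spectrum}
Consider a Bianchi model of any type whose last scattering surface $x$ is an embedding. Let $\psi$ be as in \S\ref{sec:pert}. Then, uniformly in $\ell\ge1$ and in all sufficiently small $\varepsilon$,
\begin{equation}\label{eq:main}
C_\ell=\frac1{18\pi}\Big\langle\int\dd^3k\;\mathcal P(k)\,\delta^2\big(J_n^Tk-Le\big)\Big\rangle+O(\ell^{\,n_s-5}).
\end{equation}
\end{theorem}

For a power-law spectrum and $\varepsilon\ell\lesssim1$, the natural size of the main term is $\ell^{\,n_s-3}$. Evaluating it requires only the ordinary differential equations \eqref{eq:rays} and \eqref{eq:transfer}.

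\begin{proof}
Steps 1--3 treat the single-scale spectra of Lemma \ref{lem:scale}. Steps 4 and 5 assemble them.
\begin{enumerate}
\item \emph{Restrict to the last scattering surface.} Since $x$ is an embedding, the distance from $x(n)$ to $x(n')$ is at least a constant times the angle between $n$ and $n'$. So $\bar C$ is supported in $\theta=O(\sigma)$, and we shrink $\sigma_0$ to make these angles small. The vector $\log\big(x(n_{-\theta/2})^{-1}x(n_{\theta/2})\big)$ is smooth and odd in $\theta$, and so equals $\theta J_ne+O(\theta^3)$. Lemma \ref{lem:scale} then gives
\[
9\bar C(\sigma\vartheta)=c_0(\vartheta)+\sigma^2c_1(\vartheta),\qquad c_0(\vartheta)=\big\langle\Kf(\sigma\vartheta J_ne)\big\rangle ,
\]
with $c_0$ and $c_1$ even and bounded in $C_c^\infty(\R)$.

\item \emph{Turn the Legendre transform into a Fourier transform.} Insert the Mehler--Dirichlet formula
\[
P_\ell(\cos\theta)=\frac1\pi\int_{-\theta}^{\theta}\frac{e^{iLu}\,\dd u}{\sqrt{2\cos u-2\cos\theta}}
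\]
into \eqref{eq:cl}, and substitute $u'=\pm\sqrt{2\cos u-2\cos\theta}$. The result is the exact identity
\[
C_\ell=\iint e^{iLu}\,\bar C(\theta)\,\dd u\,\dd u',\qquad 4\sin^2\tfrac\theta2=4\sin^2\tfrac u2+u'^2,\quad |u|\le\pi .
\]
Put $(u,u')=\sigma z$. On the support, $\theta^2/\sigma^2$ is $|z|^2$ plus $\sigma^2$ times a smooth function of $(\sigma,z)$. A smooth even function of $\vartheta$ is a smooth function of $\vartheta^2$, with controlled derivatives. Hence $9\bar C=c_0(|z|)+\sigma^2c_2(z)$, with $c_2$ bounded in $C_c^\infty(\R^2)$. Undoing the rescaling, we find for every $M$
\begin{equation}\label{eq:single}
C_\ell=\frac19\int_{\R^2}e^{iLz_1}\big\langle\Kf(|z|J_ne)\big\rangle\,\dd^2z+O\big(\sigma^4(1+\sigma\ell)^{-M}\big).
\end{equation}

\item \emph{Identify the main term.} The integral in \eqref{eq:single} equals $\langle\int_{T_nS^2}e^{-iLe\cdot z}\Kf(J_nz)\,\dd^2z\rangle$. Indeed, angular averaging turns either exponential into the Bessel function of order zero at $L|z|$. Inserting the definition of $\Kf$ yields the main term of \eqref{eq:main}.

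\item \emph{Split the spectrum into scales.} Let $\sigma_j=2^{-j}\sigma_0$, and let $j_1$ be the last index with $\sigma_j\ge\varepsilon$. Use an even dyadic partition of unity in $k$, whose last member covers all $|k|\gtrsim1/\varepsilon$. By \eqref{eq:symbol},
\[
F(k)=\sum_{i=0}^{j_1}\sigma_i^{4-n_s}g_i(\sigma_ik),
\]
with the $g_i$ bounded in Schwartz space. Now cut $\hat g_i(u)$ smoothly into dyadic pieces supported in $|u|\le2^m$, for $m=0,\dots,i$, and a tail. The $m$th piece contributes a term $\sigma_i^{4-n_s}f_{im}(\sigma_{i-m}k)$. Here $\hat f_{im}$ is supported in $[-1,1]$, and all its derivatives are $O(2^{-mM})$ for every $M$. The tail contributes a function of $k$ that is $O(\sigma_i^M)$ in Schwartz space. Collecting terms with the same $j=i-m$, we obtain
\[
F(k)=F_\infty(k)+\sum_{j=0}^{j_1}\sigma_j^{1-n_s}\,\sigma_j^3f_j(\sigma_jk),
\]
with the $f_j$ as in Lemma \ref{lem:scale} and $F_\infty$ bounded in Schwartz space.

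\item \emph{Sum the errors.} By \eqref{eq:single}, the terms with $f_j$ produce a total error
\[
O\Big(\sum_j\sigma_j^{5-n_s}(1+\sigma_j\ell)^{-M}\Big)=O(\ell^{\,n_s-5}).
\]
The kernel of $F_\infty(\sqrt{-\triangle_{\hin}})$ is smooth, with locally uniform bounds, by the spectral theorem and elliptic regularity. The energy estimates and finite propagation speed preserve these bounds. So $F_\infty$ contributes $O(\ell^{-M})$ to $C_\ell$. It contributes $O(\ell^{-M})$ to the main term as well, because $T$ is bounded and $J_n^Tk=Le$ forces $|k|\gtrsim L$.\qedhere
\end{enumerate}
\end{proof}

With one scale factor, take $\hin$ to be the comoving metric. Then $\mathcal P$ depends only on $|k|$, and the formula simplifies.

\begin{corollary}\label{cor:smear}
Suppose in addition that $\mathcal P$ depends only on $|k|$. Let $D(n,e)=|J_ne|_{\hin}$ be the angular diameter distance in direction $n$ for a ruler oriented along $e$. Then
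\[
\frac{L^2C_\ell}{2\pi}=\Big\langle\mathcal D\Big(\frac{L}{D(n,e)}\Big)\Big\rangle+O(\ell^{\,n_s-3}),\qquad
\mathcal D(\kappa)=\frac{\kappa^2}{36\pi^2}\int_\R\mathcal P\big(\sqrt{\kappa^2+q^2}\big)\,\dd q .
\]
\end{corollary}
\begin{proof}
Now $\Kf$ is radial. Rescale $z$ by $D(n,e)$ in the form \eqref{eq:single} of the main term.
\end{proof}

Here $\mathcal D(L/r)$ is the flat-space spectrum at distance $r$. To this order, therefore, the geometry acts by convolution in $\ln L$ with the probability distribution of $\ln D$. Such a convolution can shift and smooth the acoustic peaks. It cannot raise the maximum of the spectrum or increase its total variation.

For one scale factor and a small comoving distance $r$, the Jacobi equation gives $D=r(1-\frac16r^2\sec(n,e)+O(r^3))$. Let $S$ be the trace-free spatial Ricci tensor. Then $\sec(n,e)$ is a constant minus $S(n\times e,n\times e)$, and the smoothing has variance
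\begin{equation}
\operatorname{Var}(\ln D)=\tfrac1{270}\,r^4S_{ij}S^{ij}+O(r^5).
\end{equation}

\begin{corollary}\label{cor:plateau}
In the setting of Theorem \ref{thm:spectrum}, with any number of scale factors, let $F(k)=2\pi^2A(1+k^2)^{-3/2}e^{-\varepsilon^2k^2}$. Then for $1\le\ell\le1/(2\varepsilon)$,
\[
\frac{L^2C_\ell}{2\pi}=\frac{A\,T(0)^2}{9}+O\Big(\ell^{-2}+\varepsilon^2\ell^2\ln\frac1{\varepsilon\ell}\Big).
\]
\end{corollary}
\begin{proof}
By \eqref{eq:Tbound}, $\mathcal P$ differs from $2\pi^2AT(0)^2|k|^{-3}$ by $O(|k|^{-5}+|k|^{-3}\min(1,\varepsilon^2|k|^2))$. Integrating this difference along the line $J_n^Tk=Le$ gives the stated error. Let $d_1,d_2$ be the singular values of $J_n$, and let $\varphi$ be the angle between $e$ and the first singular direction. Then
\[
\int\frac{\dd^3k}{|k|^3}\,\delta^2(J_n^Tk-Le)=\frac2{L^2}\,\frac{d_1d_2}{d_2^2\cos^2\varphi+d_1^2\sin^2\varphi},
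\]
and the last fraction has average $1$ over $\varphi$.
\end{proof}

The scale-invariant plateau thus depends neither on the Bianchi type nor on the expansion after recombination. Both corollaries have well-known perturbative counterparts in weak lensing \cite{lc}. Here the distortion $J_n$ need not be small.

\paragraph{The Bianchi V example.} The comoving metric used in \cite{s1} is
\[
(\dd x^1)^2+e^{-2vx^1}\big((\dd x^2)^2+(\dd x^3)^2\big).
\]
This is hyperbolic space of curvature $-v^2$, so the model is the open Robertson--Walker universe \cite{em}. Its teardrop-shaped last scattering surface is a round sphere drawn in horospherical coordinates. For every spectrum $F$ the sky is exactly statistically isotropic, and Corollary \ref{cor:smear} holds with the constant $D=\sinh(vr)/v$. A systematic contrast between hemispheres must therefore come from the weights given to the modes. Likewise, up to the error term, the geometry adds no oscillations to $C_\ell$. We have not examined the simulation of \cite{s1}, so we cannot say which of its inputs produces the features reported there.

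\section{When does the CMB look isotropic?}\label{sec:rigid}
The power spectrum averages over directions, and so hides much of the anisotropy. We now show that the full covariance almost never does. In this section we drop all assumptions of \S\S\ref{sec:pert}--\ref{sec:cmb}. The metrics $h(t)$ form any continuous family, the covariance $K$ in \eqref{eq:sw} is any covariance of class $C^4$, and caustics are not excluded.

\begin{theorem}\label{thm:rigid}
Suppose that $\Theta$ is not a pure monopole. Suppose also that, on some non-empty open patch of the sky, $\E[\Theta(n)\Theta(n')]$ depends only on the angle between $n$ and $n'$.
\begin{enumerate}
\item[(a)] The observer's space $(G,h_o)$ has constant curvature or is a product $\Hyp^2\times\R$. In particular, the Bianchi type is I, III, V, VII$_0$, VII$_h$ or IX.
\item[(b)] If there is one scale factor, the spacetime is Robertson--Walker.
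\end{enumerate}
Each of the six types in (a) occurs.
\end{theorem}

The idea is that the field defines its own metric on $G$, as in \cite{at}. Isotropy makes the last scattering surface so special in this metric that all of $G$ can be immersed in de Sitter space. We use one classification result, due to Takagi \cite{takagi}: \emph{a simply connected, homogeneous, locally conformally flat Riemannian three-manifold has constant curvature, or is $S^2\times\R$ or $\Hyp^2\times\R$.}

\begin{proof}
Since $K\in C^4$, the field is twice continuously differentiable in mean square. Define
\[
V_a(n,e)=\E\Big[\Big(\frac{\dd^a}{\dd\theta^a}\psi(x(n_\theta))\Big|_{\theta=0}\Big)^2\Big],\qquad a=1,2 .
\]
By homogeneity these are polynomials in $x^{-1}\partial_\theta x$ and its $\theta$-derivative, so they are analytic in $(n,e)$. They are constant over the patch, and hence over the whole sky. We have $V_1=D^2$ with $D>0$, because $\Theta$ is not a pure monopole. Only these two facts about $V_1$ and $V_2$ are used below.
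\begin{enumerate}
\item \emph{Construct a metric from the field.} Let $Q=\E[\dd\psi\otimes\dd\psi]$, which is left-invariant. We have $Q(J_ne,J_ne)=D^2$ for all $(n,e)$. By Lemma \ref{lem:rays}(iii), $J_n$ thus has image $\ker p_*(n)$, and $Q$ is positive definite on every plane. So $Q$ is a Riemannian metric, and $x$ is an isometric immersion of the round sphere of radius $D$ into $(G,Q)$. \emph{Every plane in $\g$ occurs as a tangent plane of $x$.}

Let $\nabla$ be the Levi-Civita connection of $Q$. Let $\nu$ be the unit normal with $p_*=\omega(n)\,Q(\nu,\cdot)$ and $\omega>0$. Define the second fundamental form by $\nabla_XY=\nabla^S_XY+\II(X,Y)\nu$, where $\nabla^S$ is the induced connection.

\item \emph{Show that the second fundamental form is left-invariant.} The tensor $\E[\nabla^2\psi(X,Y)\,\dd\psi(Z)]$ is symmetric in $X,Y$. It is antisymmetric in $Y,Z$ because $\nabla Q=0$. Hence it vanishes. Great circles are geodesics of the induced metric, so with $Y=J_ne$,
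\[
\frac{\dd^2}{\dd\theta^2}\psi(x(n_\theta))\Big|_{\theta=0}=\nabla^2\psi(Y,Y)+\II(Y,Y)\,\dd\psi(\nu).
\]
The two terms are uncorrelated. Taking variances, we find for every tangent vector $Y$ that
\[
\II(Y,Y)^2=W(Y):=V_2D^{-4}Q(Y,Y)^2-\E\big[\nabla^2\psi(Y,Y)^2\big].
\]
Here $W$ is a fixed quartic form on $\g$. By Step 1, its restriction to every plane is a square.

If $W\ne0$, factor it over $\mathbb C$ into powers of distinct irreducible forms. A generic real line in the projective plane meets the curves defined by these forms transversally and in distinct points. The multiplicities of the roots of $W$ on that line are then the exponents in the factorization. All exponents are therefore even, and $W(Y)=N(Y,Y)^2$ for a symmetric bilinear form $N$. This form is real because $W\ge0$. If $W=0$, take $N=0$.

The functions $\II(Y,Y)\pm N(Y,Y)$ are analytic on the connected manifold $TS^2$, and their product is zero. So one of them vanishes identically. Choosing the sign of $N$, we conclude that $\II$ is the restriction of the left-invariant tensor $N$.

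\item \emph{Extend the Gauss and Codazzi equations to all of $G$.} By the Gauss equation, the sectional curvature of $Q$ on any plane $\Pi$ is $D^{-2}-\det(N|_\Pi)$. Sectional curvatures determine the curvature tensor. Viewing $N$ also as a $Q$-symmetric operator, we get
\begin{equation}\label{eq:gauss}
R(X,Y)Z=D^{-2}\big[Q(Y,Z)X-Q(X,Z)Y\big]-\big[N(Y,Z)NX-N(X,Z)NY\big].
\end{equation}
Put $\mathcal B(X,Y,Z)=(\nabla_XN)(Y,Z)-(\nabla_YN)(X,Z)$. For tangent vectors we have
\[
(\nabla^S_X\II)(Y,Z)=(\nabla_XN)(Y,Z)+N(X,Y)N(\nu,Z)+N(X,Z)N(Y,\nu).
\]
The Codazzi equation therefore reads
\[
Q(R(X,Y)Z,\nu)=\mathcal B(X,Y,Z)+N(X,Z)N(Y,\nu)-N(Y,Z)N(X,\nu).
\]
Comparing with \eqref{eq:gauss} shows that $\mathcal B$ vanishes on every coplanar triple. In particular $\mathcal B(X,Y,X)=0$, so $\mathcal B$ is totally antisymmetric. Its cyclic sum vanishes because $N$ is symmetric. Hence $\mathcal B=0$.

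\item \emph{Immerse $G$ in de Sitter space.} Equation \eqref{eq:gauss} and $\mathcal B=0$ are the integrability conditions of the system
\[
\partial_X\big(\dd\iota(Y)\big)=\dd\iota(\nabla_XY)+N(X,Y)\,\tau-D^{-2}Q(X,Y)\,\iota,\qquad \partial_X\tau=\dd\iota(NX)
\]
for maps $\iota,\tau:G\to\R^{1,4}$. As $G$ is simply connected, we obtain an isometric immersion $\iota$ of $(G,Q)$ into the de Sitter space $\iota\cdot\iota=D^2$, with unit timelike normal $\tau$. The pair $(\iota,\tau)$ is unique up to a Lorentz transformation, and $Q$ and $N$ are left-invariant. So $\iota(gg')=\Lambda(g)\iota(g')$ for a homomorphism $\Lambda:G\to O(1,4)$. It follows that $\dd\iota(\xi^R)=\lambda_\xi\iota$, where $\lambda_\xi=\dd\Lambda(\xi)$ is antisymmetric.

Along the surface, $\nabla_X\nu=-NX+N(X,\nu)\nu$. Therefore
\[
\partial_X\big(\tau+\dd\iota(\nu)\big)=N(X,\nu)\big(\tau+\dd\iota(\nu)\big),
\]
and so $\tau+\dd\iota(\nu)=\beta(n)\,w$ for a \emph{constant} null vector $w$ and a nowhere vanishing function $\beta$. In particular $\iota(x(n))\cdot w=0$.

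The quotient $w^\perp/\R w$ is a Euclidean three-space. The map $\Phi(n)=[\iota(x(n))]/D$ is a local isometry from $S^2$ to its unit sphere. Hence $\Phi$ is the restriction of a linear isometry $\Phi:(\g,h_o)\to w^\perp/\R w$.

\item \emph{Transport the result to the observer.} Since $\lambda_\xi w\perp w$, we may define a linear map $\Xi:\g\to\g$ by $\Xi\xi=\Phi^{-1}[\lambda_\xi w]$. By Lemma \ref{lem:rays}(ii),
\[
h_o(n,\xi)=\omega\,Q(\nu,\xi^R)=\omega\beta\;w\cdot\lambda_\xi\iota=-\omega\beta\,(\lambda_\xi w)\cdot\iota=-\omega\beta D\;h_o(n,\Xi\xi).
\]
So every $n$ is an eigenvector of the adjoint of $\Xi$, with non-zero eigenvalue. This forces $\Xi=c\,\mathrm{Id}$ with $c\ne0$, and thus $(\lambda_\xi w)\cdot(\lambda_\xi w)=c^2h_o(\xi,\xi)$.

In other words, the map $g\mapsto\Lambda(g)w$ into the light cone pulls the Minkowski metric back to $c^2h_o$. Write $\Lambda(g)w=\rho(g)\,(1,\hat u(g))$ with $\hat u\in S^3$. Then $c^2h_o=\rho^2|\dd\hat u|^2$, so $h_o$ is locally conformally flat. (This last argument is Brinkmann's \cite{brinkmann}.) Takagi's theorem now applies. The case $S^2\times\R$ is excluded because a Lie group has trivial second homotopy group.

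\item \emph{Read off the types.} Left-invariant metrics of constant curvature exist exactly for types I, V, VII$_0$, VII$_h$ and IX \cite{em}. For each of these, take one scale factor and a covariance that depends only on distance, such as a heat kernel. The sky is then statistically isotropic.

For $\Hyp^2\times\R$, the algebra $\g$ is a subalgebra of $\mathfrak{sl}(2,\R)\oplus\R$. If it projected onto $\mathfrak{sl}(2,\R)$, it would be simple and so equal to $\mathfrak{sl}(2,\R)\oplus0$, which does not act transitively. Hence $\g$ is the sum of $\R$ and a two-dimensional subalgebra of $\mathfrak{sl}(2,\R)$. This is type III, and Example \ref{ex} shows that it occurs.

\item \emph{Exclude $\Hyp^2\times\R$ for one scale factor.} Normalize the comoving metric so that $\Hyp^2$ has curvature $-1$. The surface $x$ is then a geodesic sphere of some radius $r>0$. The horizontal planes are Ricci eigenspaces, so they are left-invariant. For vertical $n$, the map $J_n$ sends the unit circle to the horizontal circle of radius $r$. Hence $Q$ is $(D/r)^2$ times the comoving metric on horizontal vectors. For horizontal $n$ and $e$, the vector $J_ne$ is horizontal and has length $\sinh r$. Then $V_1=D^2$ requires $\sinh r=r$, which is impossible. This proves (b).\qedhere
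\end{enumerate}
\end{proof}

Step 4 suggests where to look for the exception, since de Sitter space can be sliced by $\Hyp^2\times\R$ (see e.g.\ \cite{bps}).

\begin{example}[An anisotropic universe with an isotropic sky]\label{ex}
Fix $0<\alpha<\pi/4$ and consider the type III metric
\[
\dd s^2=-\dd t^2+\cos^2t\;\dd s^2_{\Hyp^2}+\dd z^2,\qquad t_*=-\alpha,\quad t_o=0 .
\]
Any factor $\Omega(t)^2$ may be included to make the universe expand, as it does not change the light rays. A ray at angle $\vartheta$ to the $z$-axis has conserved horizontal and vertical momenta $\sin\vartheta$ and $\cos\vartheta$. It projects to a geodesic of $\Hyp^2$. The distances it travels are
\[
\varrho=\int_0^\alpha\frac{\sin\vartheta\,\dd t}{\cos t\,\sqrt{1-\cos^2\vartheta\sin^2t}},\qquad
z=\int_0^\alpha\frac{\cos\vartheta\cos t\,\dd t}{\sqrt{1-\cos^2\vartheta\sin^2t}} .
\]
Integration gives $\sinh\varrho=\sin\vartheta\tan\alpha$ and $\sin z=\cos\vartheta\sin\alpha$, and hence $\cosh\varrho=\cos z/\cos\alpha$.

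For two points at hyperbolic distance $\varrho_{12}$ and height difference $z_{12}$, define
\[
K=\Big(1+\cosh\varrho_{12}-\frac{\cos z_{12}}{\cos^2\alpha}\Big)^{-1}
=\sum_{m\ge0}\frac{\cos^mz_{12}}{\cos^{2m}\alpha\;(1+\cosh\varrho_{12})^{m+1}} .
\]
This is smooth and homogeneous, and the series converges because $\cos^2\alpha>\frac12$. In the Poincar\'e disc,
\[
\frac2{1+\cosh\varrho_{12}}=\frac{(1-|\zeta_1|^2)(1-|\zeta_2|^2)}{|1-\zeta_1\bar\zeta_2|^2},
\]
which is positive semidefinite, as one sees by expanding two geometric series. So is $\cos z_{12}$. Sums and products preserve this property, so $K$ is the covariance of a Gaussian field.

On the last scattering surface, the hyperbolic law of cosines and the relations above give $\cosh\varrho_{12}-\cos z_{12}/\cos^2\alpha=-\tan^2\alpha\;n\cdot n'$. Therefore
\[
\E[\Theta(n)\Theta(n')]=\frac19\,\frac1{1-\tan^2\alpha\;n\cdot n'},
\]
which is exactly isotropic.

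The mean temperature can be made isotropic too, at the price of one kink in the scale factor. Replace $\cos t$ in the metric by $\cos\big(2\min(|t|,\alpha-|t|)\big)$. The two integrals are unchanged, while now $h(t_*)=h(t_o)$, so that the redshift is the same in all directions. We do not claim that these metrics are sourced by realistic matter.
\end{example}

\section{Discussion \& conclusion}
We have studied the Sachs--Wolfe sky of all Bianchi models at once. For the perturbation equation of \cite{s1}, the power spectrum is given by \eqref{eq:main}, whether or not that equation separates. Curvature enters the main term only through the Jacobi map and the background coefficients in \eqref{eq:transfer}. The scale-invariant plateau is universal, and with one scale factor the anisotropy merely smooths the flat spectrum. The full covariance is far more sensitive. Unless the observer's space has constant curvature or is $\Hyp^2\times\R$, no expansion history and no homogeneous field with $C^4$ covariance can produce non-trivial isotropic fluctuations.

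These results have limits. Like \cite{s1}, we omit the Doppler and integrated Sachs--Wolfe terms. Theorem \ref{thm:spectrum} assumes an embedded last scattering surface and a damped spectrum, and we have not computed the constant in its error term, so it says little about the lowest multipoles. It also takes \eqref{eq:wave} as given, whereas shear couples scalar and tensor modes in a complete treatment \cite{ppu}. Theorem \ref{thm:rigid} does not depend on how the field evolved, but it concerns the exact ensemble covariance rather than one observed sky.

Two directions for further work follow from this. The first is to include the omitted terms and polarization. The second is a quantitative form of Theorem \ref{thm:rigid}. Its proof uses only the variances $V_1$ and $V_2$, both of which can be estimated from a map. A bound on the observer's Cotton tensor in terms of their variation over the sky would give a test of cosmic isotropy that needs no model of the primordial spectrum.

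\end{document}
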